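\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\mathsf C}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[K-theory of affine Hecke algebras]{A geometric proof that the K-theory of an affine
Hecke algebra is independent of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

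\begin{abstract}
Solleveld proved that the topological K-theory of the $C^*$-completion of an affine Hecke
algebra is the same for all positive parameters, as conjectured by Higson, Plymen and Opdam.
We give a short proof of his theorem. It treats all root data at once and uses no representation
theory of affine Hecke algebras. By means of a Fredholm operator on the cells of the apartment,
we exhibit the K-theory as a retract of the K-theory of an algebra built from finite dimensional
Hecke algebras, which do not change under deformation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The affine Hecke algebra $\mc H (\mc R,q)$ of a root datum $\mc R$ deforms the group algebra of
the extended affine Weyl group of $\mc R$. When the parameter function $q$ is positive, it has a
reduced $C^*$-completion $C_r^* (\mc R,q)$. Such completions occur, up to Morita equivalence, as
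direct summands of reduced $C^*$-algebras of reductive $p$-adic groups, so one would like to know
their K-theory. For $q = 1$ it is the equivariant K-theory of a compact torus. Higson and Plymen
(for equal parameters, see \cite[6.21]{BCH}) and Opdam \cite[\S 1.0.1]{Opd} conjectured that every
other $q$ gives the same answer.

Solleveld settled this in \cite[Theorems 1 and 2.2]{SolK}. He also allows a finite group $\Gamma$
of automorphisms, and he states the result in terms of a $*$-homomorphism
$\zeta_0 : C_r^* (\mc R,1) \rtimes \Gamma \to C_r^* (\mc R,q) \rtimes \Gamma$ constructed in
\cite{SolAHA}. We prove it in the following form.

\begin{thmintro}\label{thm:A} \textup{[see Theorems \ref{thm:ev} and \ref{thm:zeta}]} \\
Let $A$ be the algebra of sections of the field $C_r^* (\mc R,q^\ep) \rtimes \Gamma$,
$\ep \in [0,1]$. Evaluation at any $\ep$ induces an isomorphism on K-theory. The resulting
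isomorphism
\[
K_* (\ev_1) \circ K_* (\ev_0)^{-1} : K_* (C_r^* (\mc R,1) \rtimes \Gamma) \to
K_* (C_r^* (\mc R,q) \rtimes \Gamma)
\]
is the canonical map $K_* (\zeta_0)$.
\end{thmintro}

To our knowledge \cite{SolK} contains the only earlier proof. It rests on the Plancherel theorem,
Lusztig's reduction to graded Hecke algebras, the periodic cyclic homology of those algebras, results
on their discrete series, and a case-by-case study of the Springer correspondence. The introduction
of \cite{SolK} raises the problem of finding a proof within noncommutative geometry.
The proof below is of that kind, and it uses none of the results just listed. Its inputs are
elementary facts about affine reflection groups, Whitney forms, and the basic properties of K-theory
and of the Fredholm index. The map $\zeta_0$ appears only in the last step, where we recognize the
isomorphism that we have already obtained. On the other hand, \cite{SolK} also proves a theorem on
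Grothendieck groups of modules and computes many examples. We do not revisit those parts.

The argument is organized around the following statement. Here $B$ is the completed Hecke algebra
of the affine Coxeter group, and $A = B \rtimes_\natural \Lambda$, where $\Lambda$ comprises
$\Gamma$ and the elements of length zero.

\begin{thmintro}\label{thm:B} \textup{[see Proposition \ref{prop:L} and Theorem \ref{thm:index}]} \\
There is a $C^*$-algebra $L \supset B$ with a finite filtration by ideals, whose subquotients are
trivial fields over $[0,1]$, such that $K_0 (A) \to K_0 (L \rtimes_\natural \Lambda)$ has a left
inverse. All this is compatible with evaluation at points of $[0,1]$.
\end{thmintro}

Theorem \ref{thm:A} follows because a retract of an isomorphism is an isomorphism. In particular
torsion needs no separate treatment.

Several ingredients are adapted from work on $p$-adic groups. Our Fredholm operator, made from the
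vector field towards a base point, is modelled on those of Julg--Valette \cite{JuVa} and
Kasparov--Skandalis \cite{KaSk}. To compute its index we conjugate a chain complex by exponential
weights with small exponent, which is the method of Lafforgue \cite{Laf}. That complex is the
bimodule resolution of Opdam and Solleveld \cite{OpSo}, whose bounded contraction is related to
\cite{Mey} and \cite{BeSa}. These group-theoretic results do not apply directly to a general $q$,
since then there is no building and no coproduct. What we add is the algebra $L$, which removes the
need for an assembly map and a dual Dirac element, together with the estimates that make the
homotopy work over a Hecke algebra.

Two other works are close in subject. Raum and Skalski \cite{RaSk} proved parameter independence for
right-angled Coxeter groups, by means of amalgamated free products. Clare and Crisp \cite{ClCr}
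describe the K-theory of reductive $p$-adic groups through the Plancherel decomposition.

\section{Affine Hecke algebras and the apartment}

\subsection{The family of $C^*$-algebras} \
\label{par:family}

We fix the notation, and we write the algebras of Theorem \ref{thm:A} as twisted crossed products
of the Hecke algebra of a Coxeter group.

Let $\mc R = (X,R,Y,R^\vee,\Delta)$ be a based root datum. We assume $R \neq \emptyset$, since
otherwise there are no parameters. Let $W_0$ be its finite Weyl group and $W = \Z R \rtimes W_0$ its
affine Weyl group, with simple reflections $S$ and length function $\ell$. Then
$W^e = X \rtimes W_0$ equals $W \rtimes \Omega$, where $\Omega$ is the abelian group of elements of
length zero. Let $q : S \to \R_{>0}$ take equal values on $W^e$-conjugate reflections, and put
$\eta_s (\ep) = q(s)^{\ep / 2} - q(s)^{-\ep / 2}$. The algebra $\mc H (\mc R,q^\ep)$ has a basis
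$\{ N_w : w \in W^e \}$, with $N_v N_w = N_{vw}$ when the lengths add, and
\begin{equation}\label{eq:mult}
N_s N_w = N_{sw} + \eta_s N_w \quad \text{if } sw < w , \qquad
N_w N_s = N_{ws} + \eta_s N_w \quad \text{if } ws < w .
\end{equation}
Its involution is $N_w^* = N_{w^{-1}}$. We declare the $N_w$ orthonormal, and
$C_r^* (\mc R,q^\ep)$ is the norm closure of the left regular representation on $\ell^2 (W^e)$.

As in \cite[\S 1.3]{SolK}, let $\Gamma$ be a finite group that acts on $\mc R$ and preserves $q$.
It acts on $\mc H (\mc R,q)$ by $*$-automorphisms of the form
\[
\gamma (\theta_x N_v) = z_\gamma (x) \theta_{\gamma x} N_{\gamma (v)} \qquad x \in X, v \in W_0 ,
\]
where $z_\gamma$ is a $W_0$-invariant character of $X$, and $\theta_x = N_{t_x}$ for dominant $x$.
Extend $z_\gamma$ to a character of $W^e$ which is trivial on $W_0$. Every $N_w$ arises from a
$\theta_x$ with $x$ dominant by multiplying on both sides with elements $N_s^{\pm 1}$,
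$s \in S \cap W_0$. Hence $\gamma (N_w) = z_\gamma (w) N_{\gamma (w)}$ for all $w \in W^e$. It
follows that $z_\gamma$ is unitary, and that $z_\gamma (s) = -1$ is only possible when $q(s) = 1$.
So the same formula defines the action for every $q^\ep$.

The group $W^e \rtimes \Gamma$ acts on $V = (X \otimes \R) / (R^\vee)^\perp$, by affine isometries
for a suitable inner product. The fundamental alcove $\al$ is an orthogonal product of open
simplices, one for each irreducible component of $(W,S)$. It is stable under
$\Omega \rtimes \Gamma$.

From now on $Z$ is either $[0,1]$ or a single point of $[0,1]$. Let $\mc H$ be the Hecke algebra of
$(W,S)$ over the ring $C(Z)$, with parameters $\eta_s \in C(Z)$. Let $B$ be its closure in
$C (Z, \mc B (\ell^2 (W)))$. We fix the following data, independent of $Z$:
\begin{itemize}
\item a discrete group $\Lambda$, acting on $V$ by isometries that stabilize $\al$, and hence
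acting on $(W,S)$;
\item an action of $\Lambda$ on $\mc H$ by $C(Z)$-linear $*$-automorphisms, with
$\lambda (N_w) = \pm N_{\lambda (w)}$;
\item a normalized 2-cocycle $\natural : \Lambda^2 \to S^1$.
\end{itemize}
The action extends to $B$, and it factors through a finite group. We form the full twisted crossed
product
\[
A = B \rtimes_\natural \Lambda .
\]
Its standard unitaries are called $N_\lambda$, and $\mc A$ is the dense subalgebra
$\sum_\lambda \mc H N_\lambda$. When necessary we write $A_Z, B_Z$ and so on.

For Theorem \ref{thm:A} one takes $\Lambda = \Omega \rtimes \Gamma$ and
$\natural (\omega \gamma, \omega' \gamma') = z_\gamma (\omega')$. As $\Omega$ is amenable,
$C_r^* (\mc R,q^\ep) = B_{\{\ep\}} \rtimes \Omega$, and therefore
$A_{\{\ep\}} = C_r^* (\mc R,q^\ep) \rtimes \Gamma$.

\subsection{Geometry of the apartment} \

In this paragraph we introduce some functions on $W$ and a contraction of the chain complex of $V$.
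The facts about reflection groups that we use are in \cite[Chapters 4 and 5]{Hum}.

We move the origin of $V$ to the barycentre of $\al$, so that $\Lambda$ acts linearly. The wall of
$s \in S$ has an equation $\inp{n_s}{y} + c_s = 0$, with $n_s$ the inward unit normal and $c_s > 0$.
Write $y_w = w^{-1}(0)$. Then $ws > w$ if and only if $\inp{n_s}{y_w} + c_s > 0$.

A subset $J \subset S$ is \emph{spherical} if it generates a finite group $W_J$, that is, if it
contains no irreducible component of $S$. Then $J$ determines a face $\al_J$ of $\al$, of
codimension $|J|$. Let $w^J$ be the shortest element of $w W_J$, and let $W^J$ be the set of these
elements. The set $\Sigma$ of cells of $V$ consists of the $w \al_J$, with $J$ spherical and
$w \in W^J$. We define
\[
\rho (w) = |y_w| = |w(0)| , \qquad
b_s (w) = \frac{\max (\inp{n_s}{y_w}, 0)}{1 + \rho (w)} , \qquad
\delta_J (w) = \rho (w) - \rho (w^J) .
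\]
A function $f$ on $W$ is \emph{slowly oscillating} if it is bounded and, for each $r \in S$,
$f(rw) - f(w) \to 0$ as $w \to \infty$.

\begin{lem}\label{lem:functions}
Let $J$ be spherical and $s \in S$.
\enuma{
\item If $w \in W^J$ and $b_s (w) > 0$, then $J \cup \{s\}$ is spherical and
$w \in W^{J \cup \{s\}}$. Moreover $\inf_{w \neq 1} \max_{r \in S} b_r (w) > 0$.
\item There is a $c > 0$ such that $|b_s (w) - b_s (w^J)| \leq c \, \delta_J (w)$ for all $w \in W$.
\item The functions $b_s$ and $\delta_J$ are slowly oscillating.
}
\end{lem}
\begin{proof}
(a) If $b_s (w) > 0$, then $ws > w$. Suppose that $J \cup \{s\}$ contains the irreducible component
$S'$ of $s$. Then $wr > w$ for all $r \in S'$, so the factor of $w$ in $W_{S'}$ is trivial and
$\inp{n_s}{y_w} = 0$, a contradiction. Since $\al$ is bounded, $\max_r \inp{n_r}{y} > 0$ for every
unit vector $y$. This gives the second claim.

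(b) For all $y,y' \in V$ we have
\begin{equation}\label{eq:lip}
\Big| \frac{y}{1 + |y|} - \frac{y'}{1 + |y'|} \Big| \leq \frac{2 |y - y'|}{1 + |y|} .
\end{equation}
Suppose that $r \in S$ and $wr < w$, and put $y = y_w$, $y' = y_{wr} = r(y)$. Then
$|y|^2 - |y'|^2 = 2 c_r |y - y'|$. Hence $\rho (w) - \rho (wr) \geq c_r |y - y'| / |y|$, and by
\eqref{eq:lip}
\[
|b_s (w) - b_s (wr)| \leq 2 c_r^{-1} (\rho (w) - \rho (wr)) .
\]
Add these inequalities along a decreasing chain from $w$ to $w^J$.

(c) The distance $|y_{rw} - y_w| = |r(0)|$ does not depend on $w$, so the claim for $b_s$ follows
from \eqref{eq:lip}. By (b), the minimum of $\rho$ on $w W_J$ is attained at $w^J$. Thus
\[
\delta_J (w) = \max\nolimits_{u \in W_J} \big( |y_w| - |y_w - u(0)| \big) .
\]
For fixed $x$, the function $y \mapsto |y| - |y - x|$ is bounded and its gradient tends to 0 at
infinity.
\end{proof}

We orient the faces $\al_J$, the vertices positively, and transport the orientations by $W$. A
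contraction like the next one was constructed in \cite[\S 2.1]{OpSo}. Whitney forms give a quick
route to it.

\begin{lem}\label{lem:contraction}
The augmented cellular chain complex of $V$, with real coefficients, has a contraction $\kappa$ whose
matrix coefficients are bounded, and which has the following property for some $c > 0$. If
$v \in W^I$, $w \in W^J$ and $v \al_I$ occurs in $\kappa (w \al_J)$, then $u = v^{-1} w$ satisfies
\[
\ell (w) = \ell (v) + \ell (u) \quad \text{and} \quad \rho (w) - \rho (v) \geq \rho (u) - c .
\]
\end{lem}
\begin{proof}
The Whitney form of a simplex $\tau$ in a simplicial complex is
\[
\omega_\tau = k! \sum\nolimits_{i=0}^k (-1)^i \phi_i \, d\phi_0 \wedge \cdots \wedge
\widehat{d\phi_i} \wedge \cdots \wedge d\phi_k ,
\]
where $\phi_0, \ldots, \phi_k$ are the barycentric coordinate functions of the vertices of $\tau$.
These forms are polynomial on each closed cell and compatible with restriction to faces. The form
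$\omega_\tau$ vanishes on the cells that do not have $\tau$ as a face, and
\[
\int_\sigma \omega_\tau = \delta_{\sigma,\tau} , \qquad
d \omega_\tau = \sum\nolimits_\sigma [\sigma : \tau] \, \omega_\sigma , \qquad
\sum\nolimits_{\dim \tau = 0} \omega_\tau = 1 ,
\]
with $[\sigma : \tau]$ the incidence number \cite[\S IV.27]{Whi}. The complex $\Sigma$ is a product of
simplicial complexes, and wedge products give forms with the same properties for all
$\tau \in \Sigma$.

For an oriented convex polytope $\Pi \subset V$ put
$\pr (\Pi) = \sum_{\dim \tau = \dim \Pi} \big( \int_\Pi \omega_\tau \big) \tau$. By Stokes' theorem,
$\pr$ is a chain map from polyhedral chains to cellular chains. It preserves the augmentation and is
the identity on cells. Polyhedral chains are contracted by $\sigma \mapsto 0 * \sigma$, the cone with
apex 0 (which is zero in top degree). Hence $\kappa (\sigma) = \pr (0 * \sigma)$ and
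$\kappa (1) = \pr (\{0\})$ define a contraction. The forms $\omega_\tau$ are uniformly bounded, and
so are the diameters of their supports. As $0 * \sigma$ is convex, the coefficients of $\kappa$ are
bounded.

Suppose that $v \al_I$ occurs in $\kappa (w \al_J)$. Then there are $x' \in w \overline{\al}$ and $x$
on the segment $[0,x']$, such that $x$ lies in an open cell having $v \al_I$ as a face. Let $H$ be a
wall that separates $\al$ from $v \al$. It does not contain $v \al_I$, because $v$ is shortest in
$v W_I$. So $H$ strictly separates 0 from $v \al_I$, hence from $x$, hence from $x'$, hence from
$w \al$. Counting walls gives $\ell (w) = \ell (v) + \ell (u)$.

With $D$ the diameter of $\al$, we have $|x' - w(0)| \leq D$ and $|x - v(0)| \leq 2D$. Therefore
\[
\rho (w) - \rho (v) \geq |x'| - |x| - 3D = |x' - x| - 3D \geq \rho (u) - 6D . \qedhere
\]
\end{proof}

\subsection{Growth and rigidity} \

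We need two known facts about Hecke algebras, and we include their proofs. The first is the
polynomial growth of $\norm{N_w}$, see \cite[\S 6.2]{Opd}. It comes from Lusztig's bound on the
structure constants \cite[\S 7]{Lus}, which we derive with folded paths like those of \cite{KaMi}.

\begin{lem}\label{lem:growth}
Let $\nu$ be the number of positive roots and $\mu = \max_s \norm{\eta_s}$. Then
$\norm{N_w} \leq (1 + \mu \ell (w))^\nu$ in $B$. Consequently, for every $t > 0$,
\[
\sum\nolimits_{w \in W} e^{-t \rho (w)} \norm{N_w} < \infty .
\]
\end{lem}
\begin{proof}
Left and right multiplication by $N_w$ have the same norm, and we consider the latter. Choose a
straight path from a point of $\al$ to a point of $w \al$, which is parallel to no wall and crosses
the walls one at a time. It determines a reduced expression $w = s_1 \cdots s_l$, and it runs through
the alcoves $w_i \al$ with $w_i = s_1 \cdots s_i$.

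By \eqref{eq:mult}, right multiplication by $N_s$ is a permutation of the basis plus $\eta_s$ times a
projection. So right multiplication by $N_w$ is a sum, over $\Theta \subset \{1,\ldots,l\}$, of
$\prod_{i \in \Theta} \eta_{s_i}$ times an operator of norm at most 1. That operator is zero unless
there are $v_0, \ldots, v_l \in W$ with
\[
v_i = v_{i-1} s_i \quad (i \notin \Theta) , \qquad v_i = v_{i-1} > v_{i-1} s_i \quad (i \in \Theta) .
\]
It suffices to show that this forces $|\Theta| \leq \nu$.

Apply $v_i w_i^{-1}$ to the piece of the path in $w_i \al$. The images form a billiard path $x$. It is
reflected $|\Theta|$ times, each time in a wall that it approaches from the side not containing
$\al$. Choose $o \in \al$ such that $x - o$ is parallel to no wall at any of the reflection points.
Let $m$ be the number of positive roots $\alpha$ with
$\inp{\dot x}{\alpha^\vee} \inp{x - o}{\alpha^\vee} < 0$. These products increase between
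reflections, so there $m$ does not increase. At a reflection point, $m$ is the number of root
hyperplanes separating the Weyl chamber of $\dot x$ from that of $x - o$. The vector $\dot x$ is
reflected in one of these separating hyperplanes, and that strictly decreases $m$. As
$0 \leq m \leq \nu$, we get $|\Theta| \leq \nu$.

The series converges because $\ell (w) = O (1 + \rho (w))$ and $W$ has polynomial growth.
\end{proof}

For spherical $J$, let $\mc H_J$ be the $C(Z)$-span of $\{ N_w : w \in W_J \}$. It is a
$C^*$-subalgebra of $B$. The second fact is an equivariant form of the rigidity of semisimple
algebras, with the usual cohomological proof \cite{Ger}.

\begin{lem}\label{lem:rigid}
There are $C(Z)$-linear $*$-isomorphisms $\mc H_J \cong C(Z) \otimes \C [W_J]$, compatible with
evaluation at points, whose direct sum over all spherical $J$ is $\Lambda$-equivariant. Here
$\Lambda$ acts on $\bigoplus_J \C [W_J]$ as on the fibre at $\ep = 0$.
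\end{lem}
\begin{proof}
With the basis $N_w$, we regard the fibres of $\mc H_J$ over $[0,1]$ as one vector space with a smooth
family of products $m_\ep$. The involution and the action of $\Lambda$ do not depend on $\ep$. The
bases $N_w$ and $N_{w^{-1}}$ are dual for the trace $N_w \mapsto \delta_{w,1}$. Hence
$z = \sum_{w \in W_J} N_w N_w^* \geq 1$ is central, and the elements $x_w = z^{-1} N_w$ satisfy
\[
\sum\nolimits_w x_w N_w^* = 1 , \qquad
\sum\nolimits_w a x_w \otimes N_w^* = \sum\nolimits_w x_w \otimes N_w^* a .
\]
Let $\dot m$ be the derivative of $m_\ep$, and put $D_\ep (a) = - \sum_w x_w \, \dot m (N_w^*, a)$.
Differentiate the associative law for $(N_w^*,a,b)$, multiply on the left by $x_w$ and sum over $w$.
The result is
\[
\dot m (a,b) = D_\ep (ab) - D_\ep (a) b - a D_\ep (b) .
\]
This equation survives averaging. So we may assume that $D_\ep$, on the direct sum over all $J$,
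commutes with $\Lambda$ and with the involution. Solve $\dot \phi_\ep = D_\ep \phi_\ep$ with
$\phi_0 = \mathrm{id}$. Then $\phi_\ep^{-1} m_\ep (\phi_\ep a, \phi_\ep b)$ has derivative zero, so the
$\phi_\ep$ provide the required isomorphisms.
\end{proof}

\section{Topological K-theory}

\subsection{A Fredholm operator} \

We let $A$ act on a Hilbert module whose basis is indexed by the cells of $V$. Then we write down a
Fredholm operator with scalar entries which commutes with this action modulo compact operators.

The chain complex of $\overline{\al}$ has the basis $\{ \al_J \}$. It is the exterior algebra on the
set $S$ modulo the non-spherical monomials, and its boundary map is $\sum_s \varepsilon_s$, where
$\varepsilon_s$ is exterior multiplication by $s$. Thus $\varepsilon_s \al_J = \pm \al_{J \cup \{s\}}$
if $s \notin J$ and $J \cup \{s\}$ is spherical, and $\varepsilon_s \al_J = 0$ otherwise. The group
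$\Lambda$ acts on this complex, with $\lambda \varepsilon_s \lambda^{-1} = \varepsilon_{\lambda (s)}$.
Consider
\[
E_0 = \bigoplus\nolimits_{J \text{ spherical}} \mc H \otimes_{\mc H_J} A \otimes \al_J ,
\]
graded by $\dim \al_J$. We call the summands \emph{blocks}. As a right $A$-module, $E_0$ is free on
the elements $[w,J] = N_w \otimes 1 \otimes \al_J$ with $w \in W^J$. Declaring these orthonormal, we
complete $E_0$ to the Hilbert $A$-module
\[
E = \ell^2 (\Sigma) \otimes A .
\]
Operators on $\ell^2 (\Sigma)$ act on $E$. Functions on $W$ act as diagonal operators, through the
first entry of $[w,J]$. A matrix over $A$ with at most $k$ nonzero entries in each row and column
defines an adjointable operator on $E$. Its norm is at most $k$ times the supremum of the norms of the
entries, and it is compact if the entries tend to 0.

The algebra $\mc A$ acts on $E_0$ by
\[
\pi (h N_\lambda) (h' \otimes a \otimes \al_J) =
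h \lambda (h') \otimes N_\lambda a \otimes \lambda (\al_J) \qquad h,h' \in \mc H .
\]
We see that $\pi (N_\lambda) = U_\lambda \otimes N_\lambda$, where $U_\lambda$ is a signed permutation
of the basis of $\ell^2 (\Sigma)$. For $w \in W^J$ and $s \in S$, a single wall separates $y_w$ from
$y_{sw}$. So either $sw \in W^J$, or $sw = wr > w$ for some $r \in J$. With \eqref{eq:mult} we find
\begin{equation}\label{eq:pi}
\pi (N_s) = T_s \otimes 1 + Q_s \otimes \eta_s + \sum\nolimits_{r \in S} P_{s,r} \otimes N_r ,
\end{equation}
where the self-adjoint operators $T_s, Q_s, P_{s,r}$ on $\ell^2 (\Sigma)$ are as follows:
\begin{itemize}
\item $T_s [w,J] = [sw,J]$ if $sw \in W^J$, and $T_s [w,J] = 0$ otherwise;
\item $Q_s$ projects onto the span of the $[w,J]$ with $sw < w$;
\item $P_{s,r}$ projects onto the span of the $[w,J]$ with $r \in J$ and $sw = wr$.
\end{itemize}
For $h \in \mc H$, the restriction of $\pi (h)$ to the block $J$ lies in
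$\mc B (\ell^2 (W^J)) \otimes \mc H_J$. Represent $\mc H_J$ faithfully on $\ell^2 (W_J)$, over each
point of $Z$. Then this restriction becomes left multiplication by $h$ on
$\ell^2 (W^J) \otimes \ell^2 (W_J) = \ell^2 (W)$. Hence $\pi$ extends to an isometric
$*$-representation of $B$ on $E$, and then to a representation of $A$.

Let $j_s$ be the operator $[w,J] \mapsto N_w \otimes 1 \otimes \varepsilon_s^* \al_J$. It sends
$[w,J]$ to $\pm [w, J \setminus \{s\}]$ if $s \in J$, and to 0 otherwise. We define operators on
$\ell^2 (\Sigma)$ by
\[
\iota = \sum\nolimits_{s \in S} b_s j_s , \qquad F = \iota + \iota^* .
\]

\begin{lem}\label{lem:F}
\enuma{
\item We have $\iota^2 = 0$ and $F^2 = \iota \iota^* + \iota^* \iota = \sum_s b_s^2$. In particular
$F$ is invertible modulo compact operators.
\item The operators $\iota$ and $\iota^*$ commute with $U_\lambda$, and they commute with
$T_s, Q_s$ and $P_{s,r}$ modulo compact operators on $\ell^2 (\Sigma)$.
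}
\end{lem}
\begin{proof}
(a) Fix $w$, and view the span of the $[w,J]$ inside the exterior algebra on $S$. By Lemma
\ref{lem:functions}.a this span is stable under exterior multiplication by $\sum_s b_s (w) s$. It is
also stable under the adjoint operator, which is $\iota$. The identities are now the usual Clifford
relations. Off the finitely many cells with $w = 1$, the function $\sum_s b_s^2$ is bounded away from 0.

(b) It suffices to treat $\iota$. It commutes with $U_\lambda$ because
$b_{\lambda (s)} (\lambda (w)) = b_s (w)$, and it clearly commutes with $Q_s$. Recall that $b_r (v) = 0$
when $vr < v$. It follows that every nonzero entry of $[T_s, b_r j_r]$ has the form
$\pm (b_r (w) - b_r (sw))$, and these tend to 0 by Lemma \ref{lem:functions}.c.

The projection $P_{s,r}$ commutes with $b_{r'} j_{r'}$ for $r' \neq r$, and $P_{s,r} j_r = 0$. On the
support of $P_{s,r}$ we have $swr = w < sw$, so $b_r (w) = b_r (w) - b_r (sw)$ tends to 0 there. Hence
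$b_r j_r P_{s,r}$ is compact.
\end{proof}

\subsection{An algebra with constant K-theory} \

In \eqref{eq:pi} the coefficient $N_r$ occurs only in blocks $J$ that contain $r$. We now enlarge
$\pi (B)$ to an algebra which retains just this feature and the commutation with $F$.

Let $M$ be the $C^*$-algebra of those bounded operators on $\ell^2 (\Sigma)$ that preserve every block
and commute with $F$ modulo compact operators. For $J \subset S$, let $M_J$ be the closed ideal of
operators that vanish on all blocks $I \not\supset J$. Then
\begin{equation}\label{eq:MJ}
M_\emptyset = M , \qquad M_I M_J \subset M_{I \cup J} , \qquad
M_J = 0 \text{ unless } J \text{ is spherical.}
\end{equation}
None of this depends on $Z$. Inside the minimal tensor product $M \otimes B$ we put
\[
L = \overline{\sum\nolimits_{J \text{ spherical}} M_J \otimes \mc H_J} .
\]
By \eqref{eq:MJ} this is a unital $C^*$-algebra. It acts on $E$, and conjugation by the
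$\pi (N_\lambda)$ defines an action of $\Lambda$ on it. So $L \rtimes_\natural \Lambda$ acts on $E$,
and by Lemma \ref{lem:F}.b it commutes with $F$ modulo compact operators. The same lemma and
\eqref{eq:pi} show that $\pi (B) \subset L$. Thus the action of $A$ on $E$ factors through a
$*$-homomorphism
\[
\pi : A \to L \rtimes_\natural \Lambda .
\]

\begin{prop}\label{prop:L}
For every $\ep \in [0,1]$, the evaluation map
$L_{[0,1]} \rtimes_\natural \Lambda \to L_{\{\ep\}} \rtimes_\natural \Lambda$ induces an isomorphism
on K-theory.
\end{prop}
\begin{proof}
Let $L^k$ be the closure of $\sum_{|J| \geq k} M_J \otimes \mc H_J$. These are $\Lambda$-stable ideals
of $L$, with $L^0 = L$ and $L^k = 0$ for $k > \dim V$. Put $M'_J = \sum_{I \supsetneq J} M_I$. We claim
that
\begin{equation}\label{eq:subq}
L^k / L^{k+1} \cong \bigoplus\nolimits_{|J| = k} (M_J / M'_J) \otimes \mc H_J .
\end{equation}
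By \eqref{eq:MJ}, the images in $L^k / L^{k+1}$ of the $M_J \otimes \mc H_J$ with $|J| = k$ are
mutually orthogonal. The ideal $M'_J \otimes \mc H_J$ maps to zero, because
$\mc H_J \subset \mc H_I$ for $J \subset I$. As $\mc H_J$ is nuclear, we obtain a surjection from the
right hand side of \eqref{eq:subq} to the left hand side. To see that it is injective on each summand,
put $M' = \sum_{|I| > k} M_I$ and map $L^k / L^{k+1}$ to $(M / M') \otimes B$. The composition is
injective on $(M_J / M'_J) \otimes \mc H_J$, since $M_J \cap M' = \overline{M_J M'} = M'_J$. This
proves the claim.

By Lemma \ref{lem:rigid}, \eqref{eq:subq} is equivariantly isomorphic to $C(Z) \otimes D_k$, for a
$\Lambda$-$C^*$-algebra $D_k$ independent of $Z$. Its crossed product is
$C(Z) \otimes (D_k \rtimes_\natural \Lambda)$, and for that algebra evaluation at $\ep$ is a homotopy
equivalence. Full crossed products preserve exact sequences, so the five lemma finishes the proof.
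\end{proof}

\subsection{The weighted chain complex} \

To compute indices we will compare $F$ with the differential of the resolution from
\cite[\S 2.2]{OpSo}, conjugated by an exponential weight. For large exponents this differential is
close to a contraction of $\iota$. For every positive exponent the augmented complex is exact.

Define anticommuting operators $\partial_s$ on $E_0$ by
$\partial_s (h \otimes a \otimes \al_J) = h \otimes a \otimes \varepsilon_s \al_J$. They commute with
$\pi (\mc H)$, and their sum $\partial$ commutes with $\pi (\mc A)$. For $t \in \R$ and $h \in \mc A$
we put
\[
\pi_t (h) = e^{t \rho} \pi (h) e^{-t \rho} , \qquad
\partial_{s,t} = e^{t \rho} \partial_s e^{-t \rho} , \qquad
d_t = \sum\nolimits_{s \in S} \partial_{s,t} .
\]
If $I = J \cup \{s\}$ is spherical, $s \notin J$ and $w = w^I u$, then
\begin{equation}\label{eq:d}
\partial_{s,t} [w,J] = \pm e^{-t \delta_I (w)} [w^I, I] N_u .
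\end{equation}
The functions $\delta_I (w)$ and $\rho (sw) - \rho (w)$ are bounded, and $\rho$ is
$\Lambda$-invariant. So $\pi_t (h)$ and $\partial_{s,t}$ are adjointable operators on $E$, and they
depend norm continuously on $t$. Note that $\pi_t (h)^* = \pi_{-t}(h^*)$.

We augment the complex $(E_0,\partial)$ by a copy of $A$ in degree $-1$, sending
$h \otimes a \otimes \al_J$ to $ha$ when $\al_J$ is a vertex. This map is $\mc A$-linear. After
conjugation it becomes $[w,J] \mapsto e^{-t \rho (w)} N_w$. For $t > 0$, Lemma \ref{lem:growth} shows
that this is a compact operator $E \to A$. Thus we get a differential $\tilde d_t$ on
$\tilde E = E \oplus A$. It is a compact perturbation of $d_t \oplus 0$, and it commutes with
$\pi_t (h) \oplus h$ for all $h \in \mc A$.

\begin{lem}\label{lem:d}
\enuma{
\item For $t,t' \in \R$ and $h \in \mc A$, the operator $\pi_{t'}(h)$ commutes with $d_t$ and $d_t^*$
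modulo compact operators.
\item $\norm{d_t \iota + \iota d_t - \sum_s b_s} = O (1/t)$ as $t \to \infty$.
\item For $t > 0$ there is an adjointable operator $\kappa_t$ on $\tilde E$, of degree 1, with
$\tilde d_t \kappa_t + \kappa_t \tilde d_t = 1$. Moreover $d_t d_t^* + d_t^* d_t$ is invertible modulo
compact operators.
}
\end{lem}
\begin{proof}
(a) Taking adjoints, we only need to consider $d_t$. It commutes with $\pi_{t'}(N_\lambda)$ and with
$C(Z)$, so we may take $h = N_r$ with $r \in S$. By \eqref{eq:d},
$\partial_{s,t} = \partial_{s,t'} f$. Here $f$ is diagonal, with entries
$e^{(t' - t) \delta_{J \cup \{s\}}(w)}$ on the blocks $J$ where $\partial_s \neq 0$, and 0 elsewhere.
The factor $\partial_{s,t'}$ commutes with $\pi_{t'}(N_r)$. The entries of $f$ are slowly oscillating
on each block, so $[f, \pi_{t'}(N_r)]$ is compact by \eqref{eq:pi}.

(b) Abbreviate $\partial_{s,t}$ to $\partial_s$. These operators are uniformly bounded for $t \geq 0$.
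By \eqref{eq:d} and Lemma \ref{lem:functions}.b, the entries of $[\partial_s, b_r]$ are bounded by a
constant times $\sup_{\delta \geq 0} \delta e^{-t \delta}$. Hence
\begin{equation}\label{eq:comm}
\norm{[\partial_s, b_r]} = O (1/t) .
\end{equation}
The rest is algebra. We have $\partial_r j_r = 1$ on the blocks containing $r$. By Lemma
\ref{lem:functions}.a, $j_r \partial_r b_r = b_r$ on the other blocks. So
\begin{equation}\label{eq:br}
(\partial_r j_r + j_r \partial_r) b_r = b_r ,
\end{equation}
and since $j_r$ commutes with $b_r$,
\[
\partial_r b_r j_r + b_r j_r \partial_r = b_r - j_r [\partial_r, b_r] .
\]
For $s \neq r$ put $G = \partial_s j_r + j_r \partial_s$. It vanishes on the blocks not containing $r$,
and its image lies in such blocks, so $j_r G = 0$. On the blocks containing $r$ we have
$\partial_r G = - \partial_s \partial_r j_r + \partial_r j_r \partial_s = 0$. Thus \eqref{eq:br} gives
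$b_r G = j_r [\partial_r, b_r] G$, and
\[
\partial_s b_r j_r + b_r j_r \partial_s = [\partial_s, b_r] j_r + j_r [\partial_r, b_r] G .
\]
Sum over all $r$ and $s$, and use \eqref{eq:comm}.

(c) The formula
\[
w \al_J \otimes a \mapsto N_w \otimes N_w^{-1} a \otimes \al_J
\]
does not depend on the choice of $w$ in $w W_J$. It identifies the augmented cellular chain complex of
$V$, with coefficients in $A$, with $E_0 \oplus A$. So Lemma \ref{lem:contraction} provides an
$A$-linear contraction $\kappa$ of $E_0 \oplus A$. Put $\kappa_t = e^{t \rho} \kappa e^{-t \rho}$, with
$\rho = 0$ on the summand $A$.

The entry of $\kappa$ from $[w,J]$ to $[v,I]$ is a bounded scalar times $N_v^{-1} N_w$. By Lemma
\ref{lem:contraction}, if it is nonzero then $N_v^{-1} N_w = N_u$ with $u = v^{-1} w$, and the
corresponding entry of $\kappa_t$ has norm at most a constant times $e^{-t \rho (u)} \norm{N_u}$. The
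entries with given $u, I, J$ form a matrix with at most one nonzero entry in each row and column. By
Lemma \ref{lem:growth} the sum of these matrices converges in norm. Hence $\kappa_t$ is adjointable.

For a vector $\xi$ in any Hilbert space representation of the adjointable operators on $\tilde E$,
\[
\norm{\xi}^2 = \inp{\kappa_t \xi}{\tilde d_t^* \xi} + \inp{\tilde d_t \xi}{\kappa_t^* \xi} \leq
\norm{\kappa_t} \norm{\xi} \big( \| \tilde d_t^* \xi \| + \| \tilde d_t \xi \| \big) .
\]
Therefore $\tilde d_t \tilde d_t^* + \tilde d_t^* \tilde d_t$ is invertible, which implies the last claim.
\end{proof}

\subsection{The index} \

We show that the index of $F$ is a left inverse of $K_0 (\pi)$.

Let $p$ be an even idempotent and $D$ an odd operator on $E^n$, both adjointable. Suppose that, modulo
compact operators, $D$ is invertible and commutes with $p$. Then $pDp$ is a Fredholm operator from the
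even part of $p E^n$ to the odd part. We write $\ind (p,D) \in K_0 (A)$ for its index
\cite[Chapter 17]{Weg}. The index is additive, natural in $A$, and zero if that operator is invertible.
It is unchanged by compact perturbations of $D$, and constant along norm continuous paths of pairs
$(p,D)$. In particular $F$ defines a homomorphism
\[
\ind_F : K_0 (L \rtimes_\natural \Lambda) \to K_0 (A) , \qquad [p] \mapsto \ind (p,F) .
\]
Suppose that $d$ and $k$ have opposite degrees $\pm 1$ and that $d^2 = 0$. Then
$(d + k)^2 = (dk + kd) + k^2$ is triangular with respect to the grading, so
\begin{equation}\label{eq:tri}
d + k \text{ is invertible whenever } dk + kd \text{ is.}
\end{equation}
The same holds modulo compact operators.

\begin{thm}\label{thm:index}
The composition $\ind_F \circ K_0 (\pi)$ is the identity on $K_0 (A)$.
\end{thm}
\begin{proof}
Let $\chi$ be the characteristic function of $\{ z \in \C : \Re (z) > 1/2 \}$. Since $\mc A$ is dense,
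$K_0 (A)$ is generated by projections $\chi (h)$, where $h \in M_n (\mc A)$ is self-adjoint and $1/2$
is not in its spectrum. Fix such an $h$. Choose $t > 0$ so small that the holomorphic functional
calculus defines a path of idempotents
\[
p_{t'} = \chi (\pi_{t'}(h)) \qquad 0 \leq t' \leq t .
\]
Then $p_0 = \pi (\chi (h))$. By Lemma \ref{lem:d}.a, each $p_{t'}$ commutes modulo compact operators
with the differentials of all exponents and with their adjoints. By Lemma \ref{lem:F}.b, $p_0$ does so
with $\iota$ and $\iota^*$ as well.

By Lemmas \ref{lem:d}.b and \ref{lem:functions}.a we can choose $T \geq t$ such that, modulo compact
operators, $d_T \iota + \iota d_T$ has positive invertible real part. So do
$\iota \iota^* + \iota^* \iota$ and $d_T d_T^* + d_T^* d_T$. This property is preserved under convex
combinations and it implies invertibility. By \eqref{eq:tri}, the line segments from $\iota + \iota^*$
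to $\iota + d_T$, and from there to $d_T^* + d_T$, consist of Fredholm operators. Next we lower the
exponent from $T$ to $t$, which Lemma \ref{lem:d}.c allows, and then we move $p_0$ to $p_t$. This gives
\begin{equation}\label{eq:chain}
\ind (p_0, F) = \ind (p_0, d_T + d_T^*) = \ind (p_0, d_t + d_t^*) = \ind (p_t, d_t + d_t^*) .
\end{equation}

The idempotent $p = p_t \oplus \chi (h)$ on $\tilde E^n$ commutes exactly with $d = \tilde d_t$. For
$\theta \in [0,1]$ put $k_\theta = p ((1 - \theta) d^* + \theta \kappa_t) p$. Then
\[
d k_\theta + k_\theta d = p \big( (1 - \theta) (d d^* + d^* d) + \theta \big) p .
\]
The middle factor is invertible and commutes with $p$ modulo compact operators. By \eqref{eq:tri},
$d + k_\theta$ is Fredholm on $p \tilde E^n$ for all $\theta$, and it is invertible for $\theta = 1$.
Hence $\ind (p, d + d^*) = 0$. Now $d$ is a compact perturbation of $d_t \oplus 0$, and the summand
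$A^n$ has odd degree. Therefore
\[
0 = \ind (p, d + d^*) = \ind (p_t, d_t + d_t^*) - [\chi (h)] .
\]
Together with \eqref{eq:chain}, this says that $\ind (\pi (\chi (h)), F) = [\chi (h)]$.
\end{proof}

\subsection{Independence of the parameters} \

It remains to combine Proposition \ref{prop:L} with Theorem \ref{thm:index}, and to identify the
resulting map.

\begin{thm}\label{thm:ev}
For every $\ep \in [0,1]$, the map $K_* (\ev_\ep) : K_* (A_{[0,1]}) \to K_* (A_{\{\ep\}})$ is an
isomorphism.
\end{thm}
\begin{proof}
As $F$ does not depend on $Z$, evaluation at $\ep$ gives a commutative diagram
\[
\begin{array}{ccccc}
K_0 (A_{[0,1]}) & \xrightarrow{\; K_0 (\pi) \;} & K_0 (L_{[0,1]} \rtimes_\natural \Lambda) &
\xrightarrow{\; \ind_F \;} & K_0 (A_{[0,1]}) \\
\downarrow & & \downarrow & & \downarrow \\
K_0 (A_{\{\ep\}}) & \xrightarrow{\; K_0 (\pi) \;} & K_0 (L_{\{\ep\}} \rtimes_\natural \Lambda) &
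\xrightarrow{\; \ind_F \;} & K_0 (A_{\{\ep\}}) .
\end{array}
\]
Both rows compose to the identity by Theorem \ref{thm:index}, and the middle vertical arrow is
bijective by Proposition \ref{prop:L}. The left square shows that $K_0 (\ev_\ep)$ is injective, and the
right square shows that it is surjective.

For $K_1$, replace $\Lambda$ by $\Lambda \times \Z$, with $\Z$ acting trivially. This replaces $A$ by
$A \otimes C(S^1)$, whose $K_0$-group is naturally isomorphic to $K_0 (A) \oplus K_1 (A)$.
\end{proof}

Now take $\Lambda = \Omega \rtimes \Gamma$, as at the end of Paragraph \ref{par:family}. The maps in
terms of which Solleveld states his theorem are $*$-homomorphisms
\[
\zeta_\ep : C_r^* (\mc R,q^\ep) \rtimes \Gamma \to C_r^* (\mc R,q) \rtimes \Gamma \qquad \ep \in [0,1] ,
\]
see \cite[Theorem 4.4.2]{SolAHA} and \cite[\S 2.2]{SolK}. We use only that $\zeta_1$ is the identity
and that $\ep \mapsto \zeta_\ep (N_w)$ is continuous for every $w \in W^e \rtimes \Gamma$.

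\begin{thm}\label{thm:zeta}
We have $K_* (\zeta_0) = K_* (\ev_1) \circ K_* (\ev_0)^{-1}$. In particular
\[
K_* (\zeta_0) : K_* (C_r^* (\mc R,1) \rtimes \Gamma) \to K_* (C_r^* (\mc R,q) \rtimes \Gamma)
\]
is an isomorphism.
\end{thm}
\begin{proof}
The path $\ep \mapsto \zeta_\ep (\ev_\ep (a))$ is continuous for $a \in \mc A$, hence for all
$a \in A_{[0,1]}$. So $\zeta_0 \circ \ev_0$ is homotopic to $\ev_1$. Apply Theorem \ref{thm:ev}.
\end{proof}

In \cite[Theorem 1]{SolK} the canonical map is described by deformation. One extends a projection or
unitary $a_0$ for $q = 1$ to a continuous family $a_\ep$, and takes the class of $\zeta_\ep (a_\ep)$ for
small $\ep > 0$. Since $\ep \mapsto \zeta_\ep (a_\ep)$ is continuous, that class equals
$K_* (\zeta_0) [a_0]$. Hence Theorem \ref{thm:zeta} covers this formulation too.

\begin{thebibliography}{99}

\bibitem[BCH]{BCH} P. Baum, A. Connes, N. Higson,
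``Classifying space for proper actions and K-theory of group $C^*$-algebras'',
Contemp. Math. \textbf{167} (1994), 241--291.

\bibitem[BeSa]{BeSa} M. Bestvina, G. Savin,
``Bounded contractions for affine buildings'', arXiv:1708.03707.

\bibitem[ClCr]{ClCr} P. Clare, T. Crisp,
``Reduced $C^*$-algebras and K-theory for reductive $p$-adic groups'', arXiv:2603.29965.

\bibitem[Ger]{Ger} M. Gerstenhaber,
``On the deformation of rings and algebras'', Ann. of Math. \textbf{79} (1964), 59--103.

\bibitem[Hum]{Hum} J.E. Humphreys,
\emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[JuVa]{JuVa} P. Julg, A. Valette,
``K-theoretic amenability for $SL_2 (\mathbb Q_p)$, and the action on the associated tree'',
J. Funct. Anal. \textbf{58} (1984), 194--215.

\bibitem[KaMi]{KaMi} M. Kapovich, J.J. Millson,
``A path model for geodesics in Euclidean buildings and its applications to representation theory'',
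Groups Geom. Dyn. \textbf{2} (2008), 405--480.

\bibitem[KaSk]{KaSk} G.G. Kasparov, G. Skandalis,
``Groups acting on buildings, operator K-theory, and Novikov's conjecture'',
K-Theory \textbf{4} (1991), 303--337.

\bibitem[Laf]{Laf} V. Lafforgue,
``K-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes'',
Invent. Math. \textbf{149} (2002), 1--95.

\bibitem[Lus]{Lus} G. Lusztig,
``Cells in affine Weyl groups'', Adv. Stud. Pure Math. \textbf{6} (1985), 255--287.

\bibitem[Mey]{Mey} R. Meyer,
``Homological algebra for Schwartz algebras of reductive $p$-adic groups'',
in: \emph{Noncommutative geometry and number theory}, Vieweg, 2006, 263--300.

\bibitem[Opd]{Opd} E.M. Opdam,
``On the spectral decomposition of affine Hecke algebras'',
J. Inst. Math. Jussieu \textbf{3} (2004), 531--648.

\bibitem[OpSo]{OpSo} E.M. Opdam, M. Solleveld,
``Homological algebra for affine Hecke algebras'', Adv. Math. \textbf{220} (2009), 1549--1601.

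\bibitem[RaSk]{RaSk} S. Raum, A. Skalski,
``Classifying right-angled Hecke $C^*$-algebras via K-theoretic invariants'', arXiv:2103.02962.

\bibitem[Sol1]{SolAHA} M. Solleveld,
``On the classification of irreducible representations of affine Hecke algebras with unequal
parameters'', Represent. Theory \textbf{16} (2012), 1--87.

\bibitem[Sol2]{SolK} M. Solleveld,
``Topological K-theory of affine Hecke algebras'', Ann. K-Theory \textbf{3} (2018), 395--460;
arXiv:1610.06722.

\bibitem[Weg]{Weg} N.E. Wegge-Olsen,
\emph{K-theory and $C^*$-algebras}, Oxford University Press, 1993.

\bibitem[Whi]{Whi} H. Whitney,
\emph{Geometric integration theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
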